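\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }
\DeclareMathOperator{\aff}{aff}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf Counting Full-Dimensional $0/1$-Polytopes by Chains of Flats}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F_n(k)$ be the number of full-dimensional $0/1$-polytopes with $k$
vertices in the hypercube $Q_n$, up to the symmetries of $Q_n$. Chen and Guo
showed how to compute $F_n(k)$ for $k>2^{n-3}$, and evaluated $F_6(k)$ for
$k>12$. We give a short derivation of both results. One involution expresses
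$F_n(k)$, for every $k$, as an alternating sum of P\'olya counts. For $Q_6$,
an elementary argument replaces the computer-generated list of spanned
hyperplanes. We recover the values of Chen and Guo, except that
$F_6(16)=10665920349$ is one less than the number in their table.
\end{abstract}

\section{Introduction}

Let $Q_n$ be the hypercube of dimension $n$, and let $B_n$ be its symmetry
group. The convex hull of a set of vertices of $Q_n$ is called a
$0/1$-polytope. It is full-dimensional if it has dimension $n$, and its
$0/1$-equivalence class is its orbit under $B_n$. The problem of counting the
full-dimensional classes is discussed in the surveys of Ziegler \cite{Zie}
and Zong \cite{Zon}.

Below settled the case $n=4$, see \cite{Zie}. Aichholzer \cite{Aic} used a
computer to treat $Q_5$, as well as the polytopes of $Q_6$ with at most $12$
vertices. Chen and Guo \cite{CG} then gave a method for polytopes of $Q_n$
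with more than $2^{n-3}$ vertices, and applied it to the remaining cases in
$Q_6$. They count the classes that can be placed in each spanned hyperplane.
These families overlap, which leads to two auxiliary equivalence relations, a
series of bijections and an inclusion-exclusion over types of hyperplanes.
Their application to $Q_6$ also depends on a computer enumeration of spanned
hyperplanes, see Aichholzer and Aurenhammer \cite{AA}.

The purpose of this paper is to give a simpler proof of the results of Chen
and Guo. As in \cite{CG}, write $A_n(k)$ for the number of classes with $k$
vertices, $F_n(k)$ for the number of full-dimensional ones, and
$H_n(k)=A_n(k)-F_n(k)$. By a \emph{flat} we mean a proper affine subspace of
$\mathbb{R}^n$ spanned by a nonempty set of vertices of $Q_n$. We shall show
that for all $n,k\geq 1$,
\begin{equation}\label{main}
F_n(k)=\sum_C(-1)^{|C|}N_C(k).
\end{equation}
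Here $C$ runs over the chains of flats up to symmetry, and $N_C(k)$ counts
the $k$-sets of vertices lying in all members of $C$, up to the stabilizer of
$C$. Each term is given by P\'olya's theorem. When $k>2^{n-3}$, only flats of
codimension one and two contribute, and so $F_n(k)$ is computed in the whole
range of \cite{CG} from the same kind of data.

The proof of (\ref{main}) adds the affine hull of the polytope to the chain,
or removes it. Such cancellations are standard for M\"obius functions
\cite[Chapter 3]{Sta}, and Kn\"orr and Robinson \cite{KR} applied them to
orbits of chains of subgroups. Chains of flats of the cube have also been used
by Grigoryants \cite{Gri} to count threshold functions. Our observation is
that this one cancellation takes care of all the overlaps analyzed in
\cite{CG}.

Section 2 recalls cycle indices. The general method is given in Sections 3
and 4. In Section 5 we find the flats of $Q_6$ with more than $12$ vertices,
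and in Section 6 we evaluate $F_6(k)$. No result of \cite{CG} is assumed. We
use only the theorems of P\'olya and Sperner and the classical cycle index of
$B_n$.

\section{Cycle indices and the hyperoctahedral group}

Throughout, we take the vertex set of $Q_n$ to be $V_n=\{-1,1\}^n$, so that
$B_n$ is the group of signed permutation matrices. We identify a polytope with
its vertex set. Thus $F_n(k)$ is the number of orbits of $k$-sets
$S\subseteq V_n$ whose affine hull $\aff S$ is $\mathbb{R}^n$.

Suppose that a finite group $G$ acts on a finite set, and that $g\in G$ has
$c_i(g)$ cycles of length $i$. The cycle index of the action is
$Z=|G|^{-1}\sum_g\prod_i z_i^{c_i(g)}$. P\'olya's theorem states that the
number of orbits of $k$-subsets is
\[
Z[k]:=[u^k]\,Z(1+u,1+u^2,1+u^3,\ldots).
\]
The number $\psi(g^j)$ of fixed points of $g^j$ satisfies
\begin{equation}\label{cycles}
\psi(g^j)=\sum_{i\mid j}i\,c_i(g),
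\end{equation}
so the fixed points determine the $c_i(g)$ recursively. The Cartesian product
of an $i$-cycle and a $j$-cycle consists of $\gcd(i,j)$ cycles of length
$\mathrm{lcm}(i,j)$. Hence the direct product of two actions has cycle index
$Z*Z'$, where $*$ is bilinear and
\[
\prod_i z_i^{c_i}*\prod_j z_j^{d_j}
=\prod_{i,j}z_{\mathrm{lcm}(i,j)}^{\gcd(i,j)c_id_j}.
\]

Let $Z_n$ be the cycle index of $B_n$ on $V_n$, so that $A_n(k)=Z_n[k]$. These
polynomials and numbers are well known \cite{Che,Fri,HH}. The values of
$A_5(k)$ and $A_6(k)$ that we need are recalled in Section 6. We also need
$Z_0=z_1$ and
\begin{align*}
Z_1&=\tfrac12(z_1^2+z_2),\qquad
Z_2=\tfrac18(z_1^4+2z_1^2z_2+3z_2^2+2z_4),\\
Z_3&=\tfrac1{48}(z_1^8+6z_1^4z_2^2+13z_2^4+8z_1^2z_3^2+12z_4^2+8z_2z_6),\\
Z_4&=\tfrac1{384}(z_1^{16}+12z_1^8z_2^4+12z_1^4z_2^6+51z_2^8+32z_1^4z_3^4\\
&\qquad\quad+48z_1^2z_2z_4^3+84z_4^4+96z_2^2z_6^2+48z_8^2).
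\end{align*}

\section{A formula for $F_n(k)$}

In this section, we prove (\ref{main}) and specialize it to polytopes with
many vertices.

A \emph{chain} is a set $C=\{X_1\subsetneq\cdots\subsetneq X_r\}$ of flats,
where $r=|C|\geq 0$. Let $V(C)$ be the set of vertices lying in every member
of $C$, and let $G_C$ be the stabilizer of $C$ in $B_n$. Write $Z_C$ for the
cycle index of $G_C$ on $V(C)$, and put $N_C(k)=Z_C[k]$. For the empty chain
we have $V(C)=V_n$ and $N_C(k)=A_n(k)$. In subscripts, a chain is denoted by
the list of its members.

\begin{theorem}\label{chain}
For all $n,k\geq 1$, we have
\[
F_n(k)=\sum_C(-1)^{|C|}N_C(k),
\]
where $C$ runs over representatives of the $B_n$-orbits of chains, including
the empty chain.
\end{theorem}

\pf Consider the pairs $(S,C)$ in which $C$ is a chain and $S$ is a $k$-subset
of $V(C)$. Two pairs with the same chain $C$ lie in the same $B_n$-orbit
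exactly when their sets lie in the same $G_C$-orbit. So the right-hand side
counts the $B_n$-orbits of pairs, each with the sign $(-1)^{|C|}$.

If $\aff S\neq\mathbb{R}^n$, then $\aff S$ is a flat contained in every member
of $C$. Remove it from $C$ if it belongs to $C$, and add it otherwise. This
is an involution on such pairs which commutes with $B_n$ and reverses the
sign. Hence their orbits cancel. If $\aff S=\mathbb{R}^n$, then $C$ must be
empty, and these pairs form $F_n(k)$ orbits of positive sign. \qed

To discard the small flats, we use a familiar bound, see Odlyzko \cite{Odl}.
It is equivalent to \cite[Theorem 3.1]{CG}.

\begin{lemma}\label{dim}
An affine subspace of dimension $d$ contains at most $2^d$ vertices of $Q_n$.
\end{lemma}

\pf Solving the equations of the subspace expresses all coordinates as affine
functions of $d$ of them. At a vertex, each of these $d$ coordinates is
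$\pm1$. \qed

\begin{corollary}\label{many}
For $k>2^{n-3}$, we have $F_n(k)=A_n(k)-H_n(k)$ with
\begin{equation}\label{two}
H_n(k)=\sum_H N_H(k)+\sum_L\Big(N_L(k)-\sum_{H\supset L}N_{L,H}(k)\Big).
\end{equation}
The outer sums run over representatives of the $B_n$-orbits of flats $H$ of
dimension $n-1$ and flats $L$ of dimension $n-2$ with at least $k$ vertices.
The inner sum runs over representatives of the $G_L$-orbits of flats of
dimension $n-1$ containing $L$. The sum over $L$ is empty for $k>2^{n-2}$, and
$H_n(k)=0$ for $k>2^{n-1}$.
\end{corollary}

\pf By Lemma \ref{dim}, $N_C(k)=0$ whenever $C$ has a member of dimension $d$
with $2^d<k$. So only the chains $\emptyset$, $\{H\}$, $\{L\}$ and
$\{L\subset H\}$ contribute to Theorem \ref{chain}. \qed

\section{The computation of $Z_C$}

By (\ref{cycles}), the cycle index $Z_C$ is known once we can count the
vertices in an affine subspace that are fixed by a symmetry. The two
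statements below are short forms of the calculations for hyperplanes in
\cite[Sections 5 and 6]{CG}. The first applies to every chain. For an integer
vector $b$, write $y^b=y_1^{b_1}y_2^{b_2}\cdots$.

\begin{lemma}\label{fix}
Let $g\in B_n$, and let $X$ be defined by an integer system $Mx=b$. If some
cycle of the signed permutation $g$ has an odd number of minus signs, then $g$
fixes no vertex. Otherwise, for each cycle $\gamma$ choose a vector $v_\gamma$
fixed by $g$, with entries $\pm1$ on $\gamma$ and $0$ elsewhere. Then the
number of vertices in $X$ fixed by $g$ is
\[
[y^b]\prod_\gamma\big(y^{Mv_\gamma}+y^{-Mv_\gamma}\big).
\]
\end{lemma}

\pf Along a cycle, one coordinate of a fixed vertex determines the others, and
the conditions are consistent exactly when the number of minus signs is even.
So the fixed vertices are the sums $\sum_\gamma\pm v_\gamma$, and the
coefficient selects those with $Mx=b$. \qed

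After applying a symmetry, any hyperplane takes the form
\[
H\colon\ a_1x_1+\cdots+a_tx_t=b,\qquad a_1\geq\cdots\geq a_t>0,\quad b\geq0,
\]
which we abbreviate as $(a_1\cdots a_t;b)$. Let $T$ be the set of solutions in
$V_t$. Let $P\subseteq B_t$ be generated by the coordinate permutations
preserving $(a_1,\ldots,a_t)$ and, if $b=0$, by the map $x\mapsto-x$.

\begin{prop}\label{stab}
The above form is unique up to a positive factor. Moreover, if $H$ is a flat
and $Y$ is the cycle index of $P$ on $T$, then $Z_H=Y*Z_{n-t}$.
\end{prop}

\pf Put $a=(a_1,\ldots,a_t,0,\ldots,0)$. Since $g\in B_n$ is orthogonal,
$g(H)$ has the equation $(ga)\cdot x=b$. This gives the uniqueness, and shows
that $g(H)=H$ if and only if $(ga,b)=\pm(a,b)$. Thus $G_H=P\times B_{n-t}$,
acting on $V(H)=T\times V_{n-t}$. \qed

\section{Flats of $Q_6$ with many vertices}

In this section, we find the flats of $Q_6$ with more than $12$ vertices. By
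Lemma \ref{dim}, they have dimension five or four.

Let $c=(c_1,\ldots,c_m)$ be a vector of positive real numbers. Call
$I\subseteq\{1,\ldots,m\}$ a \emph{half} if
$\sum_{i\in I}c_i=\sum_{i\notin I}c_i$, and let $s$ be the number of
complementary pairs of halves. The vectors in the next lemma are among the
novel partitions of Arratia and DeSalvo \cite{AD}, who determined all such
partitions with at most seven parts and also used antichains to bound $s$. We
prove directly the part that we need. Recall Sperner's theorem \cite{Spe}: an
antichain of subsets of an $r$-set has at most $\binom{r}{\lfloor r/2\rfloor}$
members, with equality only for the family of all subsets of size
$\lfloor r/2\rfloor$ and the family of all subsets of size $\lceil r/2\rceil$.

\begin{lemma}\label{halves}
If $m\leq7$, $s\geq m-1$ and $2^{7-m}s>12$, then up to order and scaling $c$
is one of
\[
11,\quad 1111,\quad 111111,\quad 21111,\quad 2111111,\quad 221111.
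\]
These vectors have $s=1,3,10,4,15,7$, respectively.
\end{lemma}

\pf For $m\leq2$ the only possibility is $11$. For $m=3,4,5,6,7$, the
hypotheses say that $s\geq2,3,4,7,13$, respectively. A half $\{i\}$ would be
the only half containing $i$, forcing $s=1$. So all halves have at least two
elements, and $m\geq4$.

Case 1. Some half has two elements, say $\{1,2\}$. The other $s-1$ halves
containing $1$ are the sets $\{1\}\cup J$ with $J\subseteq\{3,\ldots,m\}$ and
$\sum_{j\in J}c_j=c_2$. These sets $J$ form an antichain, so
$s\leq3,4,7,11$ for $m=4,5,6,7$. Hence $m\leq6$ and equality holds in
Sperner's theorem. It follows that $c_3=\cdots=c_m$. Scaling this value to
$1$, we get $c_2=|J|$ and $c_1=m-2-|J|$, which gives $1111$, $21111$ or
$221111$.

Case 2. All halves have at least three elements, so that $m=6$ or $7$. Let
$\Gamma_i$ be the graph formed by the edges $\{j,l\}$ for which $\{i,j,l\}$ is
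a three-element half. The edges are the pairs with a prescribed sum $c_j+c_l$.
So $\Gamma_i$ is a disjoint union of complete bipartite graphs and at most one
further complete graph, on which $c$ is constant. The following table lists
all such graphs with at least six edges on a set of six points. A
\emph{cover} is a triple of these points that meets every edge.
\[
\begin{array}{c|ccccccc}
&K_{2,3}&K_{2,4}&K_{3,3}&K_4&K_4\sqcup K_2&K_5&K_6\\\hline
\text{edges}&6&8&9&6&7&10&15\\
\text{covers}&5&4&2&4&0&0&0
\end{array}
\]

If $m=6$, every $\Gamma_i$ has $s\geq7$ edges on five points. So every
$\Gamma_i$ is $K_5$, and we get $111111$.

If $m=7$, there are $s\geq13$ three-element halves. Since $3\cdot13>5\cdot7$,
some $i$ lies in at least six of them. Any two of them meet, because disjoint
halves are complementary. So those avoiding $i$ are covers of $\Gamma_i$, and
$s$ is at most the number of edges plus the number of covers. The table forces
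$\Gamma_i=K_6$. Scaling the other six entries to $1$, we find $c_i+2=4$, which
gives $2111111$. \qed

\begin{prop}\label{hyp}
Up to symmetry, the five-dimensional flats of $Q_6$ with more than $12$
vertices are the following fourteen, listed under their numbers of vertices:
\[
\begin{array}{c|c|c|c|c|c}
32&24&20&16&15&14\\\hline
(1;1)&(111;1)&(11111;1)&(1111;2)&(111111;2)&(21111;2)\\
(11;0)&(1111;0)&(111111;0)&(2111;1)&(211111;1)&(22111;1)\\
&&&(21111;0)&&(221111;0)
\end{array}
\]
\end{prop}

\pf Let $H$ be given by $a\cdot x=b$ with nonnegative coefficients, and let
$c$ consist of the $m$ nonzero entries of $(b,a_1,\ldots,a_6)$. The vertices
$x$ in $H$ correspond to the pairs $\pm(-1,x)$ of solutions of
$bx_0+a\cdot x=0$ in $\{-1,1\}^7$. So $H$ has $2^{7-m}s$ vertices.

Now $H$ is a flat exactly when these solutions determine the linear form
$(b,a)$ up to scaling. The signs at the zero entries are arbitrary. Thus,
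provided $s>0$, the condition is that the $s$ equations given by the halves
determine $c$ up to scaling. This requires $s\geq m-1$. So if $H$ is a flat
with more than $12$ vertices, then $c$ is one of the six vectors of Lemma
\ref{halves}. Conversely, each of the six is determined by its equations.
Otherwise, nearby solutions would give infinitely many nonproportional vectors
satisfying the hypotheses of that lemma.

It remains to pad $c$ with zeros to length seven and to choose which value is
$b$. This yields the list, whose members are inequivalent by Proposition
\ref{stab}. \qed

We turn to the sum over $L$ in (\ref{two}). The first step below is a case of
the gap theorem of Melo and Winter \cite{MW}, and we include its proof.

\begin{theorem}\label{six}
For $k>12$, we have
\begin{equation}\label{H6}
H_6(k)=\sum_H N_H(k)-Z_4[k]-2(Z_1*Z_3)[k]-(Z_1*Z_1*Z_2)[k],
\end{equation}
where $H$ runs over the fourteen hyperplanes of Proposition \ref{hyp}.
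\end{theorem}

\pf Let $L$ be a four-dimensional flat with more than $12$ vertices. On $L$,
two coordinates are affine functions of the other four, and each function is
$\pm1$ at $13$ or more points of $V_4$. An affine function that involves two
of the variables takes at least three values on each of the four squares in
those two directions. It therefore differs from $\pm1$ at four or more points.
Hence each of our functions involves at most one variable, and must be $\pm1$
or $\pm x_i$. So up to symmetry, $L$ is given by $p=q=0$ in exactly one row of
the table
\[
\begin{array}{ll|l|l}
p&q&Z_L&G_L\text{-orbits of flats }H\supsetneq L\\\hline
x_1-1&x_2-1&Z_4&\{p,q\},\ \{p-q\}\\
x_1-1&x_2-x_3&Z_1*Z_3&\{p\},\ \{q\},\ \{p+q,p-q\}\\
x_1-x_2&x_1-x_3&Z_1*Z_3&\{p,q,p-q\}\\
x_1-x_2&x_3-x_4&Z_2*Z_2&\{p+q,p-q\},\ \{p,q\}
\end{array}
\]
where the hyperplane $f=0$ is denoted by $f$.

In each row, the nonconstant coordinates form four blocks of equal
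coordinates. The group $G_L$ acts on $V(L)$ by permuting blocks of the same
size and changing the signs of blocks. This gives $Z_L$. A flat
$H\supsetneq L$ is spanned by $L$ and a vertex $v\notin L$, and is determined
by the ratio $p(v):q(v)$. Since $p(v),q(v)\in\{0,\pm2\}$, the hyperplanes in
the last column are read off at once. Those in the same braces are related by
coordinate permutations in $G_L$. Those in different braces involve different
numbers of variables, and so are inequivalent.

Except for $\{p,q\}$ in the last row, each of these orbits is permuted
transitively by the symmetries that fix $L$ pointwise. Any element of $G_L$
can then be multiplied by such a symmetry so as to fix $H$, whence
$Z_{L,H}=Z_L$. In the exceptional case, fixing $H$ only forbids the exchange
of the two blocks of size two, so $Z_{L,H}=Z_1*Z_1*Z_2$. Thus the four rows
contribute $-Z_4[k]$, $-2(Z_1*Z_3)[k]$, $0$ and $-(Z_1*Z_1*Z_2)[k]$ to
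(\ref{two}). \qed

\section{$F_6(k)$ for $k>12$}

For $13\leq k\leq16$, relation (\ref{H6}) is the formula reached at the end of
\cite{CG}. In this section, we evaluate its terms for all $k>12$.

For $1\leq t\leq6$, let $H^t$ be the hyperplane on which $x_1+\cdots+x_t$
equals $1$ if $t$ is odd, and $0$ if $t$ is even. These are the six
hyperplanes in Proposition \ref{hyp} with more than $16$ vertices. Proposition
\ref{stab} gives $Z_{H^t}=Y_t*Z_{6-t}$, where $P$ is the symmetric group $S_t$
for odd $t$ and $S_t\times\{\pm1\}$ for even $t$. From Lemma \ref{fix} and
(\ref{cycles}) we obtain
\begin{align*}
Y_1&=z_1,\qquad Y_2=Z_1,\qquad Y_3=\tfrac16(z_1^3+3z_1z_2+2z_3),\\
Y_4&=\tfrac1{48}(z_1^6+3z_1^4z_2+9z_1^2z_2^2+7z_2^3+6z_1^2z_4+6z_2z_4
+8z_3^2+8z_6),\\
Y_5&=\tfrac1{120}(z_1^{10}+10z_1^4z_2^3+15z_1^2z_2^4+20z_1z_3^3
+20z_1z_3z_6+30z_2z_4^2+24z_5^2),\\
Y_6&=\tfrac1{1440}(z_1^{20}+30z_1^8z_2^6+45z_1^4z_2^8+76z_2^{10}
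+80z_1^2z_3^6+240z_1^2z_3^2z_6^2\\
&\qquad\quad+90z_1^4z_4^4+270z_2^2z_4^4+320z_2z_6^3+144z_5^4+144z_{10}^2).
\end{align*}
For example, each of the ten transpositions in $S_5$ fixes
$[y](y^2+y^{-2})(y+y^{-1})^3=4$ of the ten points of $T$. This accounts for
the term $10z_1^4z_2^3$ in $Y_5$.

The remaining terms of (\ref{H6}) vanish for $k>16$, and are collected in
Table \ref{small}. Let
$W=\frac1{24}(z_1^4+6z_1^2z_2+3z_2^2+8z_1z_3+6z_4)$ be the cycle index of
$S_4$ on four points. The first three rows follow from Proposition \ref{stab}.
In these rows, $T$ consists respectively of four points permuted by $S_4$, of
three points permuted by $S_3$ and a fixed point, and of four points permuted
by $S_4$ together with their negatives. For the hyperplanes with $15$ or $14$
vertices, the complement of a $k$-set has at most two elements, and its orbits
can be read from the action described in the table.

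\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|r|r|r|r|}\hline
Term&Cycle index or action&$k=13$&$14$&$15$&$16$\\\hline
$(1111;2)$&$W*Z_2$&9&5&1&1\\
$(2111;1)$&$(z_1Y_3)*Z_2$&25&10&2&1\\
$(21111;0)$&$W*Z_1*Z_1$&12&7&1&1\\
$(111111;2)$&$S_6$ on the edges of $K_6$&2&1&1&0\\
$(211111;1)$&$S_5$ on the vertices and edges of $K_5$&5&2&1&0\\
$(21111;2)$&two orbits, of sizes $12$ and $2$&2&1&0&0\\
$(22111;1)$&two orbits, of sizes $12$ and $2$&2&1&0&0\\
$(221111;0)$&two orbits, of sizes $12$ and $2$&2&1&0&0\\\hline
subtracted once&$Z_4$&6&4&1&1\\
subtracted twice&$Z_1*Z_3$&12&7&1&1\\
subtracted once&$Z_1*Z_1*Z_2$&23&11&1&1\\\hline
\multicolumn{2}{|l|}{Net contribution $R(k)$}&6&$-1$&2&$-1$\\\hline
\end{tabular}
\caption{The terms of (\ref{H6}) from flats with at most $16$ vertices.}
\label{small}
\end{table}

Setting $R(k)=0$ for $k>16$, we arrive at the following result.

\begin{theorem}
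For $k>12$, we have
\[
F_6(k)=A_6(k)-\sum_{t=1}^6(Y_t*Z_{6-t})[k]-R(k).
\]
The values for $13\leq k\leq32$ are given in Table \ref{values}. For
$32<k\leq64$, we have $F_6(k)=A_6(k)=A_6(64-k)$.
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|r|r|r|r|r|r|r|r|r|}\hline
$k$&$A_6(k)$&$H^1$&$H^2$&$H^3$&$H^4$&$H^5$&$H^6$&$F_6(k)$\\\hline
13&290751447&98804&474635&9551&8135&403&96&290159817\\
14&1052201890&133576&642889&7716&6669&230&64&1051410747\\
15&3492397119&158658&767103&5139&4464&96&28&3491461629\\
16&10666911842&169112&816514&3064&2745&43&16&10665920349\\
17&30064448972&158658&767103&1464&1334&12&5&30063520396\\
18&78409442414&133576&642889&657&630&5&3&78408664654\\
19&189678764492&98804&474635&220&216&1&1&189678190615\\
20&426539774378&65664&312295&81&86&1&1&426539396250\\
21&893346071377&38073&179829&19&20&&&893345853436\\
22&1745593733454&19963&92309&7&8&&&1745593621167\\
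23&3186944273554&9013&40948&1&1&&&3186944223591\\
24&5443544478011&3779&16355&1&1&&&5443544457875\\
25&8708686182967&1326&5500&&&&&8708686176141\\
26&13061946976545&472&1753&&&&&13061946974320\\
27&18382330104696&131&441&&&&&18382330104124\\
28&24289841497881&47&129&&&&&24289841497705\\
29&30151914536933&10&23&&&&&30151914536900\\
30&35176482187398&5&9&&&&&35176482187384\\
31&38580161986426&1&1&&&&&38580161986424\\
32&39785643746726&1&1&&&&&39785643746724\\\hline
\end{tabular}
\caption{$F_6(k)$ for $13\leq k\leq32$. The column $H^t$ lists
$(Y_t*Z_{6-t})[k]$; in particular, the column $H^1$ lists $A_5(k)$.}
\label{values}
\end{table}

The range $k\geq52$ is covered by the values of $A_6(0),\ldots,A_6(12)$, namely
$1$, $1$, $6$, $16$, $103$, $497$, $3253$, $19735$, $120843$, $681474$,
$3561696$, $16938566$ and $73500514$.

Our values of $F_6(k)$ agree with those of \cite{CG} except at $k=16$, where
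$10665920350$ is printed. The difference lies only in the final arithmetic.
Both (\ref{H6}) and the last formula for $H_6(k)$ in \cite{CG} give
\[
H_6(16)=169112+816514+3064+2745+43+16+3-4=991493,
\]
and so $F_6(16)=10666911842-991493=10665920349$.

\end{document}
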